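# A short classification of cusp merges in dimension 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrens and Hayano classified the elementary homotopies that cancel two indefinite cusps of a map from a 4-manifold to a surface, and determined the identifications of fibers that these homotopies produce. We give short proofs of both theorems. The main step is an explicit deformation of a merge into one that depends only on a chart for the initial map. The argument also covers merges that are not elementary.

## 1. Introduction

Stable maps from 4-manifolds to surfaces can be studied through curves in their fibers, and a generic homotopy between such maps is a sequence of standard moves [Lek, W1, BS]. To compute with the curves one has to know how each move changes them. This is most delicate when a move joins two regions of regular values. Two fibers then become identified by parallel transport, in a way that depends on how the move is performed. Hayano [Ha] treated the $R_2$-move. The other move of this kind is the cusp merge.

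Cusp merges go back to Levine [Lev], who cancelled two cusps along a curve joining them. Behrens and Hayano [BH] determined in how many ways this can be done and which identifications of fibers result, much as Cerf [Ce] had analyzed births and deaths of critical points of functions. Williams [W2] later gave diagrams for particular merges, relying on [BH] for the general case. Here we reprove the two main theorems of [BH].

### Statement of results and outline

Let $X$ be a closed oriented 4-manifold and $B$ an oriented surface. We write $\mathfrak{CM}$, $\mathfrak{CM}_0$ and $\boldsymbol\Lambda$ for the spaces of cusp merges, elementary cusp merges and framed joining curves. They are defined in Section 2.

**Theorem A.** *Let $p,q$ be indefinite cusps of a stable map $f\colon X\to B$. Passing from a merge to its framed joining curve gives a bijection*
$$\pi_0\big(\mathfrak{CM}_0(f;p,q)\big)\longrightarrow\pi_0\big(\boldsymbol\Lambda(f;p,q)\big).$$
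*The same holds with $\mathfrak{CM}$ in place of $\mathfrak{CM}_0$.*

Now let $f$ be a wrinkled fibration. Let $\Sigma_1,\Sigma_2$ be fibers just inside the two cusps, with vanishing cycles $c_i,d_i\subset\Sigma_i$, and let $\Phi_c$ denote the surgery homomorphism of a curve $c$ (see Section 4).

**Theorem B.** *The classes in $\pi_0(\mathrm{Diff}(\Sigma_1,\Sigma_2))$ that arise by merging the cusps along a given arc form a single free orbit of*
$$\mathcal K(c_i,d_i)=\ker\Phi_{c_i}\cap\ker\Phi_{d_i}\subset\mathrm{Mod}(\Sigma_i),$$
*both for $i=1$ and for $i=2$.*

For Theorem A, we follow a given merge until time $\sigma$ and finish it by a fixed construction in a thin tube. Sliding $\sigma$ back to the start shows that the merge depends only on a chart for $f$ along the joining curve. Once the curve and the germs at the cusps are fixed, these charts form a convex set. This is carried out in Section 3, with two local computations deferred to Appendices I and II. Section 4 proves Theorem B from a formula for the parallel transport, without using the injectivity in Theorem A.

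This avoids most of the machinery of [BH]: the general truncation theorem for homotopies, the results on maximal compact subgroups of symmetry groups of germs, the connections for singular maps with their analysis at a cusp, and the generalized Birman sequence. From singularity theory we quote only the two textbook facts in §2.3.

Several ideas are borrowed. Charts along joining curves are due to Levine. The sliding argument is modelled on Cerf's elementary paths and on the shifting of births, as presented by Laudenbach [La]. Appendix I uses Moser's path method [Mo]. Appendix II uses the familiar retraction by rescaling, and proves a special case of known results on symmetries of germs [Jä, Wa, BH]. The relation between monodromy and surgery appears in [Ba, Ha], and the realization step in Section 4 is a form of the point pushing and matching isotopies used in [BH].

## 2. Generalities about Cusps and Merges

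All maps are smooth, and $\pi_0$ refers to smooth paths. A map $X\to B$ is *stable* if its critical points are folds and cusps, and several of them share a value only in a transverse double fold.

### 2.1. The model

Write $w=(x,y,z)$ and
$$P_a(w)=x^3-3ax+y^2-z^2,\qquad \mu_s(t,w)=\big(t,P_{t^2+s}(w)\big).$$
The target coordinates are $(u,v)$. An *indefinite cusp* is a germ equivalent to that of $C(a,w)=(a,P_a(w))$ at $0$. We regard
$$\ell_s=\{t\mid t^2+s\le0\}$$
as a subset of the $t$-axis or of the $u$-axis.

The function $P_a$ has no local extrema. Its critical points are $(\pm\sqrt a,0,0)$ for $a\ge0$, with values $\mp2a^{3/2}$. So $\mu_s$ is injective on its critical set and has no critical values with $u^2+s<0$. Its critical points are folds, except for two cusps at the ends of $\ell_s$ when $s<0$, and a beak-to-beak point at the origin when $s=0$.

For $r>0$ put $S_r(w)=(r^2x,r^3y,r^3z)$. Then
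$$P_{r^4a}\circ S_r=r^6P_a. \tag{1}$$
If $t$ is also scaled by $r^2$, this identifies $\mu_s$ with $\mu_{r^4s}$.

The model is invariant under each of
$$(t,u)\mapsto(-t,-u),\qquad (x,y,z,v)\mapsto(-x,z,y,-v),\qquad y\mapsto-y .$$
We may therefore assume that all model coordinates are oriented, and that the cusp coming from $p$ has $t<0$. The symmetry $\iota(t,x,y,z)=(t,x,-y,-z)$ respects these conventions.

A *symmetry* of a germ $g$ is a pair $(\phi,\psi)$ of diffeomorphism germs with $g\phi=\psi g$. Let $g$ be the germ of $\mu_0$ or $C$ at $0$. Then $d\psi_0$ preserves the image of $dg_0$, which is the $u$-axis, and $d\phi_0$ preserves the kernel, which is the $w$-space. Comparing quadratic terms gives
$$d\phi_0^*(dy^2-dz^2)=\partial_v\psi_2(0)\,(dy^2-dz^2)\quad\text{on }\ker dg_0. \tag{2}$$

### 2.2. Merges and joining curves

**Definition 2.1** (Charts). An *$s$-chart* for $g\colon X\to B$ is a pair of embeddings $\chi\colon O\to X$ and $\omega\colon O'\to B$, defined on open sets $O\supset\ell_s$ and $O'\supset\mu_s(O)$ and oriented along $\ell_s$, such that $g\chi=\omega\mu_s$. We require every critical point of $g$ over $\omega(\ell_s)$ to lie on $\chi(\ell_s)$. We often omit $\omega$ from the notation.

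**Definition 2.2** (Cusp merges). A homotopy $F=(f_s)_{s\in[-1,1]}$ with $f_{-1}=f$ is a *cusp merge* if stability fails only at one point $o$ of one map $f_{s_0}$, where $|s_0|<1$, in the following way. The point $o$ is the only critical point in its fiber, and near $(s_0,o)$ there are *beak coordinates*, smooth in $s$, with
$$f_s\chi_s=\omega_s\mu_{h(s)},\qquad h(s_0)=0,\quad h'>0 .$$
We write $F\in\mathfrak{CM}(f;p,q)$ if the cusps that meet at $o$ start at $p$ and $q$.

**Definition 2.3** (Elementary cusp merges). *Merge coordinates* for $F$ are a smooth family of $s$-charts $(\chi_s,\omega_s)$ for $f_s$, where $s\in[-1,\varepsilon]$ and $\varepsilon>0$. The images $U_s$ of the $\chi_s$ form an open set $U\subset[-1,\varepsilon]\times X$. The merge is *elementary* if, for some merge coordinates, there are an open set $V\supset U$ and a closed 4-ball $K\subset X$ such that:

1. $V\subset[-1,\varepsilon]\times K$, and $f_s=f$ outside $K$ for all $s$;
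2. $f_s=\psi_sf\phi_s$ outside $U_s$ for $s\le\varepsilon$, where $(\phi_s)$ and $(\psi_s)$ are families of diffeomorphisms supported in $V$ and in $\{(s,f_s(\xi))\mid(s,\xi)\in V\}$, respectively.

*Remark 2.4.* These are the definitions of [BH], with one convention made explicit. There the requirements on $\ell_s$ are not listed, but the axis of the merge coordinates is taken to be a joining curve traced out by the cusps. We impose the condition on critical points at every $s$, so that no other fold is swept across the arc between the approaching cusps. For a fixed axis this follows from the case $s=-1$ unless $K$ contains a whole fiber over the arc, because $\psi_s$ fixes $f(X\setminus K)$. The statement of Theorem A for $\mathfrak{CM}$ involves no such convention.

**Definition 2.5** (Framed joining curves). A *joining curve* is a curve $\lambda\colon[-1,1]\to X$ from $p$ to $q$ such that $\lambda$ and $\gamma=f\lambda$ are embeddings, the interior of $\gamma$ consists of regular values, and $\gamma$ issues from each cusp value in the direction in which the cusp points. A *framing* is a line field in $\ker df$ along $\lambda$ on which the intrinsic Hessian of $f$ is negative at both ends. Here $\operatorname{coker}df$ is oriented by the positive normal of $\gamma$.

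In [BH] the cokernel at $q$ has the opposite orientation, so the sign there reads "positive". For $s<0$, the *core* of an $s$-chart is the framed joining curve $\tau\mapsto\chi(\sqrt{-s}\,\tau,0)$ with framing $\partial_z$.

### 2.3. Two standard facts

**(S)** A smooth family $g_r$ of stable maps $X\to B$, parametrized by a cube, is trivial. That is, $g_r=\psi_rg_0\phi_r^{-1}$ for smooth families of diffeomorphisms starting at the identity. See [GG, Ch. V] for local triviality. The trivializing vector fields patch by a partition of unity in the parameter.

**(V)** The unfolding $(\mu_s)$ of the germ $\mu_0$ is versal: every smooth family of germs through $\mu_0$ is induced from it by a smooth map of parameters and smooth families of coordinate changes [Ma, Lek]. Hence, in a smooth family of cusp merges, beak coordinates can locally be chosen to vary smoothly. Here $h'\neq0$ because each merge is itself versal.

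## 3. Merging Cusps I: Charts and Joining Curves

In this section we prove Theorem A. An *initial chart* means a $(-1)$-chart for $f$ whose core runs from $p$ to $q$.

### 3.1. From merges to curves

We first describe framed curves in the model by data that can be interpolated linearly.

**Lemma 3.1.** *Let $s<0$, and let $(t(\tau),w(\tau))$ be a curve with $t'>0$ and $t\in\ell_s$, such that $w=0$ when $t$ is an end of $\ell_s$. For each smooth function $\nu(\tau)$ there is a unique smooth line field in $\ker d\mu_s$ along the curve with slope $dy/dz=\nu$. At a cusp, the Hessian is negative on it exactly when $|\nu|<1$.*

*Proof.* Put $a=t^2+s\le0$. The kernel is given by $dt=0$ and
$$3(x^2-a)\,dx=2z\,dz-2y\,dy .$$
Along the curve, $x^2-a$ is positive except for a simple zero at a cusp, where $y$ and $z$ vanish too. So $dx/dz$ is a smooth function determined by $\nu$. The Hessian at a cusp is $2(dy^2-dz^2)$. ∎

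**Proposition 3.2.** *There is a canonical map $\pi_0(\mathfrak{CM}(f;p,q))\to\pi_0(\boldsymbol\Lambda(f;p,q))$, written $F\mapsto\lambda_F$. If $F$ has merge coordinates, then $\lambda_F$ is the class of the core of $\chi_{-1}$.*

*Proof.* By (S), framed joining curves can be carried along a path of stable maps. Moreover, two families of such curves that are homotopic at one time are homotopic at all times.

Choose beak coordinates and a time $s_1$ slightly before $s_0$. Carry the core of $\chi_{s_1}$ back to $f$, and call its class $\lambda_F$. It does not depend on the trivialization. Since the cores of the $\chi_s$ form a smooth family, it does not depend on $s_1$ either, and the last assertion holds.

A second system of beak coordinates differs from the first by a family $(\phi_s,\psi_s)$, which at $s_0$ is a symmetry $(\phi,\psi)$ of $\mu_0$. We have $\partial_u\psi_1(0)\ne0$, so for $s_1$ near $s_0$ the first coordinate $t$ has nonzero derivative along the second core. This derivative is positive, since the two cores start at the same cusp. As $\psi$ preserves orientation, $\partial_v\psi_2(0)>0$. By (2) and continuity, the second core then has $|\nu|<1$ throughout.

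Interpolate the data $(t,w,\nu)$ of the two cores linearly. The resulting curves have $t'>0$ and stay so close to $o$ that the only critical values nearby are those of the model. By Lemma 3.1 they are framed joining curves. So $\lambda_F$ does not depend on the coordinates.

Finally, in a smooth family of merges the construction can locally be carried out smoothly, by (V) and (S). Hence $\lambda_F$ is locally constant. ∎

When the axis of the merge coordinates does not move, the core of $\chi_{-1}$ is the trace of the cusps. So this is the map defined in [BH].

### 3.2. From curves to charts

**Proposition 3.3.**

(a) *Every framed joining curve is homotopic to the core of an initial chart.*

(b) *If initial charts $\chi^0,\chi^1$ have homotopic cores, then, near $\ell_{-1}$, a path of initial charts joins $\chi^0$ to $\chi^1$ or to $\chi^1\iota$.*

*Proof.* An *end chart* $\kappa$ is a choice of oriented coordinates at $p,q$ and their images in which $f$ is the germ of $\mu_{-1}$ at the two ends of $\ell_{-1}$. End charts exist by the definition of an indefinite cusp. Call a framed joining curve *straight* if $(t,w,\nu)=(\tau,0,0)$ near its ends in these coordinates.

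*Step 1: straightening.* Given any framed joining curve, reparametrize it so that $t=\tau$ near the ends. Then multiply $w$ and $\nu$ by a cutoff function that vanishes near the ends. If this is done close enough to the ends, linear interpolation gives a homotopy of framed joining curves, by Lemma 3.1 and because $t$ is unchanged. The procedure works for compact families of curves and end charts. It can be chosen to leave the first and last members of a path unchanged if they are already straight.

*Step 2: extending an end chart.* Let $\lambda$ be straight, and put $\gamma=f\lambda$. Span the framing by a vector field $e$ equal to $\partial_z$ near $p$. After composing $\kappa$ with $\iota$ at $q$ if necessary, we may take $e=\partial_z$ near $q$ as well.

Consider functions $u,v$ near $\gamma$ and $y,z$ near $\lambda$ that extend those of $\kappa$ and satisfy
$$\begin{gathered}
u(\gamma(\tau))=\tau,\qquad v\circ\gamma=0,\qquad du\wedge dv>0,\\
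y\circ\lambda=z\circ\lambda=0,\qquad dy(e)=0,\qquad dz(e)>0,\qquad dy\wedge dz|_{\ker df}>0
\end{gathered} \tag{3}$$
along the interiors of the curves. These conditions are convex: given the others, each of the two wedge inequalities says only that $dv$, respectively $dy$, is positive on a fixed vector. Local solutions exist, since $\gamma$ is embedded and $\lambda$ is transverse to the fibers. They patch by partitions of unity, whose derivatives contribute nothing because $v,y,z$ vanish on the curves. This also works with parameters.

Given a solution, put $t=u\circ f$. For $|t|<1$ define $x$ by
$$x^3+3(1-t^2)x=v\circ f-y^2+z^2 .$$
The left side is a diffeomorphism of $\mathbb R$ in the variable $x$. So $x$ is smooth and unique, and it agrees with the coordinate of $\kappa$ near the ends. Then $(t,x,y,z)$ and $(u,v)$ define an initial chart with core $\lambda$. This proves (a).

Conversely, every initial chart with core $\lambda$ and end chart $\kappa$ arises in this way. So any two such charts are joined by interpolating $(u,v,y,z)$ linearly.

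*Step 3: proof of (b).* Apply Lemma II.1 at both cusps. After replacing $\chi^1$ by $\chi^1\iota$ if necessary, we obtain a path $\kappa_r$ of end charts that starts at $\chi^0$. It ends at $\chi^1$ near $p$, and at $\chi^1$ or $\chi^1\iota$ near $q$.

By Step 1, the two cores are joined by a path $\lambda_r$ with $\lambda_r$ straight for $\kappa_r$. Orient the framings by $\partial_z$ at $p$. The sign of $dz(e)$ at $q$ is continuous in $r$ and positive for $r=0$. This excludes $\chi^1\iota$ at $q$. Step 2 now gives a path of initial charts, and joins its two ends to $\chi^0$ and $\chi^1$. ∎

### 3.3. From charts to merges

The next lemma, proved in Appendix I, turns $P_a$ into a copy of $P_b$ by a change inside a small ball.

**Lemma 3.4** (Truncation). *For each $\eta>0$ there are orientation preserving diffeomorphisms $\theta_{a,b}$ of $\mathbb R^3$ fixing $0$, and numbers $m_{a,b}>0$, depending smoothly on $a\le b$, such that:*

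(a) *$m_{a,b}\,P_b\circ\theta_{a,b}=P_a$ where $|w|\ge\eta$, and everywhere if $a\ge\eta$;*

(b) *$\theta_{a,a}=\mathrm{id}$ and $m_{a,a}=1$;*

(c) *for $b$ below some positive constant, $m_{a,b}=1$ and $\theta_{a,b}=\mathrm{id}$ where $|w|\le\eta/4$.*

For $\sigma\le s$, put $a=t^2+\sigma$ and $b=t^2+s$. Define
$$\alpha(t,w)=(t,\theta_{a,b}(w)),\qquad \beta(t,v)=(t,m_{a,b}v),\qquad g_{\sigma,s}=\beta\mu_s\alpha .$$
Then $g_{s,s}=\mu_s$, and $g_{\sigma,s}=\mu_\sigma$ outside the compact tube
$$N_\sigma=\{t^2+\sigma\le\eta,\ |w|\le\eta\}.$$
A function without local extrema has the same image on a ball as on its boundary sphere. Applying this for each $t$ gives
$$g_{\sigma,s}(N_\sigma)=\mu_\sigma(N_\sigma). \tag{4}$$

For an initial chart $(\chi,\omega)$ and small $\eta$, let $F^\chi$ be the homotopy that equals $\omega g_{-1,s}\chi^{-1}$ on $\chi(N_{-1})$ and $f$ elsewhere. It depends smoothly on the chart.

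**Proposition 3.5** (Sliding). *For all sufficiently small $\eta$ the following hold.*

(a) *$F^\chi$ is an elementary cusp merge, with merge coordinates starting at $\chi$.*

(b) *A cusp merge $F$ with merge coordinates $(\chi_s,\omega_s)$ is joined to $F^{\chi_{-1}}$ by a path of cusp merges. If the coordinates exhibit $F$ as elementary, the path lies in $\mathfrak{CM}_0(f;p,q)$.*

*Proof.* We begin with (b). As $\eta\to0$, the compact set $\bigcup_{\sigma\ge-1}\{\sigma\}\times N_\sigma$ shrinks to $\bigcup_{\sigma\ge-1}\{\sigma\}\times\ell_\sigma$. So we can choose $\eta<\varepsilon$ such that each $N_\sigma$ lies in the domain of $\chi_\sigma$, and
$$\text{no critical point of $f_\sigma$ outside $U_\sigma$ has its value in }\omega_\sigma\mu_\sigma(N_\sigma). \tag{5}$$
Put $U_\sigma=\emptyset$ for $\sigma>\varepsilon$. For $r\in[0,1]$ define
$$f^r_s=\begin{cases}\omega_\sigma\,g_{\sigma,s}\,\chi_\sigma^{-1}&\text{on }U_\sigma,\\ f_\sigma&\text{elsewhere,}\end{cases}
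\qquad\qquad \sigma=r(s+1)-1. \tag{6}$$
This is well defined by (4). It is smooth in all variables, since the tubes are compact and are empty for $\sigma>\eta$. The homotopies $F^r=(f^r_s)$ start at $f$, and they run from $F^0=F^{\chi_{-1}}$ to $F^1=F$.

We check that $F^r$ is a cusp merge. On $U_\sigma$, the map $f^r_s$ is the model $\mu_s$ in the coordinates
$$(\chi_\sigma\alpha^{-1},\ \omega_\sigma\beta). \tag{7}$$
Outside $\chi_\sigma(N_\sigma)$ it is $f_\sigma$. So its critical points are folds and cusps, apart from one beak-to-beak point at $s=0$.

Suppose that several critical points share a value. At most one of them lies in $U_\sigma$, since $\mu_s$ is injective on its critical set. By (4) and (5), none lies in $\chi_\sigma(N_\sigma)$. They therefore form a multi-germ of $f_\sigma$, which is a transverse double fold. Thus $F^r$ is a cusp merge. Since $\alpha$ and $\beta$ fix the axes and $\ell_s\subset\ell_\sigma$, the pairs (7) are merge coordinates for it.

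If $F$ is elementary, then so is $F^r$. Use the same ball $K$, and at time $s$ use $U_\sigma,V_\sigma,\phi_\sigma,\psi_\sigma$. The support condition on $\psi_\sigma$ is preserved because $f^r_s(V_\sigma)=f_\sigma(V_\sigma)$ by (4).

For (a), restrict $\chi$ to the interior of a closed 4-ball around $\ell_{-1}$, and let $K$ be the image of this ball. The verification above for $r=0$ involves only the initial chart, so $F^\chi$ is a cusp merge. It is elementary with $V=U$ and with $\phi_s,\psi_s$ the identity. ∎

### 3.4. The proof of Theorem A

The map $F\mapsto\lambda_F$ is onto, already on $\pi_0(\mathfrak{CM}_0)$, by Propositions 3.3(a) and 3.5(a).

Suppose that $F$ and $F'$ are elementary and that $\lambda_F=\lambda_{F'}$. We are free to compose the merge coordinates of $F'$ with $\iota$. Proposition 3.3(b) therefore gives a path $\chi^r$ between the two initial charts. Choose $\eta$ small enough for $F$, $F'$ and all the $\chi^r$. Then Proposition 3.5 gives paths in $\mathfrak{CM}_0(f;p,q)$
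$$F\simeq F^{\chi^0}\simeq F^{\chi^1}\simeq F' .$$
This proves the theorem for $\mathfrak{CM}_0$.

The same argument applies to $\mathfrak{CM}$, once we know that every cusp merge is homotopic to one with merge coordinates. Reparametrize time so that $s_0=0$ and $h(s)=s$. Beak coordinates are then $s$-charts for $|s|\le\varepsilon$, if $\varepsilon$ is small.

Choose a smooth map $\vartheta\colon[-1,0)\to[-\varepsilon,0)$ with $\vartheta(s)=s$ near $0$. By (S), $f_s$ is equivalent to $f_{\vartheta(s)}$. By (1), $\mu_s$ is equivalent to $\mu_{\vartheta(s)}$. Both equivalences are smooth in $s$ and are the identity near $s=0$. Composing them with the chart at time $\vartheta(s)$ gives merge coordinates. ∎

*Remark 3.6.* The maps $\alpha$ and $\beta$ fix the axes, and they are the identity near $\ell_s$ by Lemma 3.4(c). So the proof for $\mathfrak{CM}_0$ is unchanged if merge coordinates are required to be independent of $s$ along the axes, or near the segments $\ell_s$.

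## 4. Merging Cusps II: Parallel Transport and Surgery

We now prove Theorem B. Let $f$ be a *wrinkled fibration*, that is, a stable map with connected fibers and no definite folds. Let $\gamma$ be the image of a joining curve, and let $R$ be the region of regular values containing its interior. A merge $F$ is *along $\gamma$* if $f\circ\lambda_F$ is homotopic to $\gamma$ in $R$, relative to the ends.

The fibers just inside the cusp at $f(p)$ are canonically identified up to isotopy, and we call them $\Sigma_1$. Define $\Sigma_2$ at $f(q)$ in the same way. Let $c_i,d_i\subset\Sigma_i$ be the vanishing cycles of the adjacent folds to the right and to the left of $\gamma$.

The *surgery homomorphism* $\Phi_c$ is defined on the mapping classes that preserve $c$. One cuts along $c$, caps off with discs, and extends a representative over the discs.

Let $F$ have merge coordinates, as we may assume by §3.4. For small $a_0>0$ put
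$$\Delta=\{(s,u)\mid s\ge-1,\ u^2+s\le a_0\},\qquad \Sigma(s,u)=f_s^{-1}\big(\omega_s(u,0)\big).$$
The disc $\Delta$ is bounded by a bottom edge in $\{s=-1\}$ and an arc $\Pi$ of the parabola $u^2+s=a_0$. The fibers over $\Pi$ are regular, and they run from $\Sigma_1$ to $\Sigma_2$. Transport along $\Pi$ defines the class
$$\varphi_F\in\pi_0(\mathrm{Diff}(\Sigma_1,\Sigma_2))$$
of Theorem B.

In [BH] the merge is first localized near a fixed arc, and one transports along the extended arc just after the merge. That path, preceded and followed by waiting at its ends, is homotopic to $\Pi$ through regular values. So the two definitions agree.

### 4.1. A formula for the transport

Choose $\rho>0$ and $a_0$ with $2a_0^{3/2}<\rho^2$. For $-1\le a\le a_0$ put
$$T_a=\{w\mid P_a(w)=0,\ y^2+z^2\le\rho^2\}.$$
We take $\rho$ and $a_0$ so small that, for $(s,u)\in\Delta$, the sets used below lie in the charts. We also require that no critical point outside $U_s$ lies over $\omega_s(u,v)$ for $|v|\le3a_0^{3/2}$. Both conditions can be met by compactness.

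On the surface $\{P_a=0\}$, the only possible positive critical value of $y^2+z^2$ is $2a^{3/2}$, for $a>0$. So the boundaries $\partial T_a$ form a smooth family. For $a<0$, the set $T_a$ is a disc with coordinates $(y,z)$, so each $\partial T_a$ is a circle. We identify two-sided collars of these circles for all $a$ by the flow of a vector field. After averaging the field, the identifications commute with $\iota$.

The surface $T=T_{a_0}$ contains the vanishing cycles
$$c=T\cap\{z=0,\ x\ge0\},\qquad d=T\cap\{y=0,\ x\le0\}.$$
They meet once, transversely, and $\iota$ reverses both. The function $y^2+z^2$ has three minima and four saddles on $T$, all on the connected set $c\cup d$. So $T$ is a one-holed torus, and it is a regular neighborhood of $c\cup d$.

Write $\Sigma(u)=\Sigma(-1,u)$. We call $\chi_{-1}(\{u\}\times T_{u^2-1})$ its *inner part*, and the closure of the rest its *outer part*.

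**Lemma 4.1.** *The outer parts form a bundle over the bottom edge of $\Delta$. Its transport, taken compatibly with the collars and extended by the identity of $T$, represents $\varphi_F$.*

*Proof.* For every $(s,u)\in\Delta$, remove the interior of $\chi_s(\{u\}\times T_{u^2+s})$ from $\Sigma(s,u)$. No critical points remain, and the boundary circles form a smooth family. By Ehresmann's theorem we obtain a bundle of compact surfaces over $\Delta$, with trivialized collars.

Since $\Delta$ is a disc, the transports along $\Pi$ and along the bottom edge are isotopic relative to the boundary. Over $\Pi$, the part removed is the constant surface $T$. ∎

### 4.2. The proof of Theorem B

*Step 1: any two transports differ by an element of $\mathcal K(c_2,d_2)$.*

For $(s,u)\in\Pi$, consider the preimage under $f_s$ of the segment $\omega_s(\{u\}\times[-3a_0^{3/2},0])$. It is a cobordism on which $v$ is a Morse function with one critical point and vanishing cycle $c$. Its lower end is thus identified, canonically up to isotopy, with the surgery of $\Sigma(s,u)$ along $c$.

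In the charts, $v=P_{a_0}(w)$ at every point of $\Pi$. So we can lift a vector field along $\Pi$ to one that preserves $v$ everywhere, and preserves $w$ near $c$ and near the critical point. Its flow identifies these cobordisms together with their Morse functions. Hence $\varphi_F(c_1)=c_2$, and $\varphi_F$ induces on the surgered surfaces the transport along $\Pi\times\{v=-3a_0^{3/2}\}$.

All points of $\Delta\times\{v=-3a_0^{3/2}\}$ are regular values, so we may replace $\Pi$ by the bottom edge. The induced map is therefore the transport of the original map $f$ along a right-hand push-off of the joining arc. This depends only on the homotopy class of $\gamma$ in $R$.

Consequently, for two merges $F,F'$ along $\gamma$, the class $\varphi_{F'}\varphi_F^{-1}$ lies in $\ker\Phi_{c_2}$. The same argument with $v\ge0$ gives $\varphi_F(d_1)=d_2$ and $\varphi_{F'}\varphi_F^{-1}\in\ker\Phi_{d_2}$.

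*Step 2: every element of $\mathcal K(c_2,d_2)$ occurs.*

Every joining curve can be framed. So Propositions 3.3(a) and 3.5(a) give an elementary merge $F$ along $\gamma$, with initial chart $(\chi,\omega)$, say.

Let $k\in\mathcal K(c_2,d_2)$. It has a representative that preserves both curves [FM, §2.3]. This representative preserves their algebraic intersection number, so it keeps both orientations or reverses both. By uniqueness of regular neighborhoods, we may assume that $k=\iota^j$ on $T$ and its collar, with $j\in\{0,1\}$.

Carry $k$ from the outer part of $\Sigma_2$ to that of each $\Sigma(u)$, using the bundle of Lemma 4.1. Extend it by $\iota^j$ over the inner part, and call the result $k_u$.

For $|u|<1$, the surface $\Sigma(u)$ is $\Sigma_2$ with $T$ replaced by a disc, which is the surgery of $\Sigma_2$ along $c_2$. Extensions over a disc are unique up to isotopy, so $k_u$ represents $\Phi_{c_2}(k)=1$. Hence there is a smooth family $H_u\colon\Sigma(u)\to\Sigma(u)$, consisting of diffeomorphisms for $|u|<1$, with
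$$H_u=\mathrm{id}\quad\text{for }u\le-\tfrac12,\qquad H_u=k_u\quad\text{for }u\ge\tfrac12 .$$

Over a thin strip around $\{|u|\le\frac34,\ v=0\}$, trivialize $f$ in the $v$-direction, keeping $y$ and $z$ constant near the core. Use this to extend $(H_u)$ to a fiber preserving diffeomorphism $H$ over the strip. Near $\ell_{-1}$ define
$$\chi'=\begin{cases}\chi& t\le-\frac12,\\ H\chi&|t|\le\frac34,\\ \chi\iota^j&t\ge\frac12 .\end{cases}$$
The formulas agree on the overlaps, so $(\chi',\omega)$ is an initial chart. Thus $F'=F^{\chi'}$ is an elementary merge along $\gamma$.

For all sufficiently small $\rho$ and $a_0$, the maps $H_u$ carry the parametrized inner parts and collars of $\chi$ to those of $\chi'$. They are the identity on $\Sigma_1$ and represent $k$ on $\Sigma_2$. Lemma 4.1 now gives $\varphi_{F'}=k\varphi_F$.

By Steps 1 and 2, the set of transports is exactly $\mathcal K(c_2,d_2)\,\varphi_F$. Since $\varphi_F$ takes $(c_1,d_1)$ to $(c_2,d_2)$, this set also equals $\varphi_F\,\mathcal K(c_1,d_1)$. Both groups act on it freely and transitively by composition. ∎

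## Appendix I. Truncating the model

*Proof of Lemma 3.4.* All cutoff functions take values in $[0,1]$. On the set where $|w|\ge\eta/4$ and $|a|\le\eta^2/32$, the gradient $\nabla P_a$ does not vanish, and $3|x|/|\nabla P_a|$ tends to $0$ at infinity. Let $M$ be a bound for this quotient. Choose
$$0<\delta\le\min\{\eta,\ \eta^2/64,\ \eta/(6M)\}.$$

Let $\zeta_1(w)$ be $0$ for $|w|\le\eta/4$ and $1$ for $|w|\ge\eta/2$. Let $\zeta_2(a)$ be $0$ for $a\le-2\delta$ and $1$ for $a\ge-\delta$. For $a\le\delta$ consider the smooth bounded vector field
$$Z_a=\zeta_1\left((1-\zeta_2)\,\frac{x}{x^2-a}\,\partial_x+\zeta_2\,\frac{3x\,\nabla P_a}{|\nabla P_a|^2}\right).$$
Let $e_{a,a'}$ be its flow from time $a$ to time $a'$. Where $|w|\ge\eta/2$ we have $Z_aP_a=3x=-\partial_aP_a$.

The first term of $Z_a$ never decreases $|w|$. The second decreases it by at most $3M\delta\le\eta/2$ in total. So a trajectory that starts in $\{|w|\ge\eta\}$ stays in $\{|w|\ge\eta/2\}$. Therefore
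$$P_{a'}\circ e_{a,a'}=P_a\quad\text{on }\{|w|\ge\eta\},\qquad a\le a'\le\delta. \tag{8}$$

To reach larger parameters we rescale. Let $\zeta_3$ be $1$ on $(-\infty,\delta/3]$ and $0$ on $[\delta/2,\infty)$, and put
$$A=A(a,b)=a+\int_a^b\zeta_3 .$$
Then $A=b$ if $b\le\delta/3$ or $a=b$, and $A>0$ if $b>0$. So $A=r^4b$ for a smooth function $r(a,b)>0$, which is $1$ when $b\le\delta/3$ or $a=b$.

For $a\le\delta/2$ we have $a\le A\le\delta/2$. For $a\ge\delta/2$ we have $A=a$, and we set $e_{a,A}=\mathrm{id}$. Define
$$\theta_{a,b}=S_r^{-1}\circ e_{a,A},\qquad m_{a,b}=r^6 .$$
By (1), $m_{a,b}\,P_b\circ\theta_{a,b}=P_A\circ e_{a,A}$. Now (a) follows from (8) and from $A=a$ for $a\ge\delta/2$. Parts (b) and (c) are immediate from the formulas. ∎

## Appendix II. Symmetries of the cusp

**Lemma II.1.** *Let $(\phi,\psi)$ be a symmetry of the germ $C(a,w)=(a,P_a(w))$, with $\phi$ and $\psi$ orientation preserving. Then a smooth path of such symmetries joins it to $(\mathrm{id},\mathrm{id})$ or to $(\iota,\mathrm{id})$.*

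*Proof.* Give $(a,x,y,z)$ the weights $(4,2,3,3)$ and $(u,v)$ the weights $(4,6)$. By (1), the corresponding dilations by $r>0$ are symmetries of $C$.

No component of $\phi$ or $\psi$ has a Taylor term of weight lower than its own. This is automatic for $\psi_1$ and $\phi_x$, and it follows for $\phi_a=\psi_1\circ C$. The component $\psi_2$ has no term $u$, because $d\psi_0$ preserves the $u$-axis. The components $\phi_y$ and $\phi_z$ have no term $x$, because by (2) $d\phi_0$ preserves the radical of $dy^2-dz^2$ on $w$-space, which is the $x$-axis.

By Taylor's theorem, the conjugates of $(\phi,\psi)$ by the dilations extend smoothly to $r=0$. Their Jacobian determinants at the origin are constant. So the limit is an orientation preserving, weighted homogeneous symmetry. It has the form
$$(a,x,(y,z))\mapsto\big(k_1a,\ k_2x,\ L(y,z)\big),\qquad (u,v)\mapsto(k_1u,\ k_3v),$$
with $L$ linear. Comparing coefficients gives
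$$k_1=k_2^2,\qquad k_3=k_2^3,\qquad L^*(y^2-z^2)=k_3(y^2-z^2).$$
The orientations force $k_2>0$ and $\det L>0$. So the limit is a dilation composed with an element of $\mathrm{SO}(1,1)$ acting on $(y,z)$. This group has two components, containing $I$ and $-I$. ∎
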